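\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Weight of Types in the Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which types realized in $F_\omega$, over finitely many parameters, have infinite weight. If $\bar a$ lies in the smallest free factor containing $A$, then $tp(\bar a/A)$ contains a superstable formula, so it has finite weight. Otherwise its weight is infinite, and this is witnessed in $F_\omega$ by generic elements. We also prove that any type, over any parameters, which is non orthogonal to the generic type has infinite weight. In particular, the generic type is orthogonal to all regular types.
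\end{abstract}

\section{Introduction}
Pillay showed in \cite{Pil09} that the generic type $p_0$ of the free group has infinite weight. Sklinos \cite{Skl11} then found witnesses inside $F_\omega$, namely an infinite independent set of generic elements, each of which forks with $e_1$. Later work turned to the superstable part of the theory. Perin and Sklinos \cite{PS16b} proved that a superstable formula $\phi$ over $F_n$ satisfies $\phi(F_n)=\phi(F_\omega)$, and conjectured the converse. Centralizers are superstable by \cite{BS19}, and lower bounds for the Shelah rank of varieties attached to surfaces were given in \cite{NPS20}. To our knowledge no upper bound was available for such a variety, not even for $[x,y]=[e_1,e_2]$.

We extend the theorem of Sklinos in two directions. Section \ref{Lift} contains a criterion for elementarity which is used in both. In section \ref{Orth} we show that $e_1$ can be replaced by any tuple, in any model, that forks with a generic element. Thus every type non orthogonal to $p_0$ has infinite weight (Corollary \ref{NonOrth}). In section \ref{Surf} we prove that the variety attached to a surface in a splitting of a free group is superstable. For instance, the equation $[x_1,y_1]\cdots[x_g,y_g]=[e_1,e_2]\cdots[e_{2g-1},e_{2g}]$ has $U$-rank at most $\omega^{3g-2}$. In section \ref{Weight} we deduce the main result (Theorem \ref{Main}): \emph{for finite $\bar a, A$ in $F_\omega$, the type $tp(\bar a/A)$ has infinite weight iff $\bar a$ is not in the smallest free factor containing $A$, and then the weight is witnessed in $F_\omega$.} The substantial half is the finiteness. It gives the equivalence conjectured by Perin and Sklinos for complete types realized in $F_\omega$. We do not settle their conjecture for arbitrary formulas.

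For forking, weight, orthogonality and $U$-rank we follow \cite{Pil96}. We also assume some familiarity with Bass-Serre theory.

\subsection{Free Groups}
Let $F_n=\langle e_1,\ldots,e_n\rangle$ and $F_\omega=\bigcup_n F_n$. We write $T_{fg}$ for the theory of non abelian free groups and $\M$ for its monster model. Note that $\M$ is torsion free and that roots in $\M$ are unique. The following facts will be used without further mention.

\begin{fact}\label{Basic}
\begin{itemize}
\item[(i)] A non abelian free factor of a free group is an elementary substructure \cite{Sel06,KM06}, and $T_{fg}$ is stable \cite{Sel13}.
\item[(ii)] $T_{fg}$ is connected, and a basis of a non abelian free group is an independent set of realizations of $p_0$ \cite{Pil08}.
\item[(iii)] Finite tuples with the same type in $F_n$ lie in the same orbit under $Aut(F_n)$ \cite{PS12,OH11}.
\item[(iv)] If $k_1,\ldots,k_m>1$, then $e_1^{k_1}\cdots e_m^{k_m}$ is not primitive \cite{Pil09}.
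\end{itemize}
\end{fact}

Quantifier elimination is needed in the following precise form \cite[Theorem 4]{KM13}. It is important for us that $W$ and $W'$ contain no inequations.

\begin{theorem}[Kharlampovich-Myasnikov]\label{QE}
Let $F$ be a non abelian free group of finite rank. Every formula over $F$ is equivalent in $F$ to a Boolean combination of formulas
$$\exists\bar x\,\big(W(\bar p,\bar x)=1\ \land\ \lnot\exists\bar y\ W'(\bar p,\bar x,\bar y)=1\big),$$
where $W=1$ and $W'=1$ are finite systems of equations over $F$.
\end{theorem}

\section{Lifting solutions}\label{Lift}
Fix a non principal ultrafilter on $\omega$, to which ``almost all $n$'' refers. The ultrapower of a group $G$ is $G^*$, and $[g_n]$ is the class of a sequence. A homomorphism $G\to H$ and the induced map $G^*\to H^*$ are denoted by the same letter.

\begin{definition}
Let $F\leq G$. A sequence of retractions $\rho_n:G\to F$ \emph{lifts solutions} if, for every finite system $W(\bar g,\bar x)=1$ with coefficients $\bar g$ in $G$, the following holds for almost all $n$: each solution of $W(\rho_n(\bar g),\bar x)=1$ in $F$ is the image under $\rho_n$ of a solution of $W(\bar g,\bar x)=1$ in $G$.
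\end{definition}

\begin{lemma}\label{Criterion}
Let $F$ be a non abelian free group of finite rank, and $F\prec G$. If $(\rho_n)$ lifts solutions, then $g\mapsto[\rho_n(g)]$ is an elementary embedding of $G$ in $F^*$.
\end{lemma}
\begin{proof}
Both groups are elementary extensions of $F$, so it is enough to consider a formula $\psi(\bar p)$ of the form displayed in Theorem \ref{QE}.

Suppose $G\models\psi(\bar g)$, with witness $\bar h$. The system $W'(\bar g,\bar h,\bar y)=1$ has no solution in $G$. So for almost all $n$ its image under $\rho_n$ has none in $F$, and $\rho_n(\bar h)$ witnesses $\psi(\rho_n(\bar g))$.

Conversely, suppose $F\models\psi(\rho_n(\bar g))$ for almost all $n$. For some $n$ a witness lifts to a solution $\bar h$ of $W(\bar g,\bar x)=1$. The system $W'(\bar g,\bar h,\bar y)=1$ has no solution, since $\rho_n$ would carry it to a solution in $F$. Thus $G\models\psi(\bar g)$.
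\end{proof}

\section{Non orthogonality to the generic type}\label{Orth}
The goal of this section is to show that a tuple which forks with one generic element forks with infinitely many independent ones. The main step is that a non generic set stays non generic when it is multiplied by the set of values of a suitable word. The combinatorial part is in the spirit of Merzlyakov's method, and of the negligible sets of Bestvina and Feighn (see \cite{Pil08,KM13}).

Let $F=F_2$ and $E=F*\langle x_1,\ldots,x_k\rangle$. Elements of $E$ are viewed as reduced words.

\begin{definition}
A \emph{mark} in a word is an occurrence of a letter $x_i^{\pm1}$. An \emph{$\ell$-window} is an occurrence of a subword that begins and ends with a mark and contains exactly $\ell$ marks. An $\ell$-window in one of the words $y_1,\ldots,y_k$ is \emph{unique} if no other window in these words spells the same word or its inverse.
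\end{definition}

\begin{lemma}\label{Windows}
Let $G=E*\langle t_1,\ldots,t_k\rangle$. For each finite system of equations over $G$ there is a constant $C$ with the following property. Let $\rho:G\to E$ be a retraction and $y_i=\rho(t_i)$. Suppose that, for some $\ell\geq2$, each $y_i$ has more than $C\ell$ unique $\ell$-windows. Then every solution in $E$ of the image of the system lifts to a solution in $G$.
\end{lemma}
\begin{proof}
After adding unknowns, we may assume that each basis letter of $G$ is the prescribed value of one unknown, and that all other equations have the form $z_i^{\pm1}z_j^{\pm1}z_l^{\pm1}=1$. Take a solution in $E$, and consider the marks and $\ell$-windows in the values of all the unknowns. The $y_i$ are among these values.

The three factors in an equation can be written without cancellation as $pq^{-1}$, $qr^{-1}$, $rp^{-1}$. This gives three \emph{bands}, each matching two occurrences of a subword, up to inversion. We call these occurrences the \emph{sides} of the band. Let $C$ be four times the number of bands. Matching by bands generates an equivalence relation on marks, and another one on windows. Say that a window is \emph{cut} if an endpoint of a side lies strictly inside it. At most $C\ell$ windows are cut.

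Equivalent windows spell the same word up to inversion, so distinct unique windows are inequivalent. Hence $y_i$ has a unique window $\pi_i$ whose class contains no cut window. Let $\mu_i$ be its first mark. Each window equivalent to $\pi_i$ has a mark corresponding to $\mu_i$, the first or the last according to the word that it spells. A side which contains this mark contains the whole window. Therefore every mark equivalent to $\mu_i$ arises in this way. It follows that the class of $\mu_i$ contains no other mark of $y_1,\ldots,y_k$. As $\ell\geq2$, it also avoids the unknowns prescribed to be letters of $E$.

Write $y_i=p_is_iq_i$, where $s_i$ is the letter at $\mu_i$. For each $i$, and at each mark equivalent to $\mu_i$, replace $s_i^{\pm1}$ by $(p_i^{-1}t_iq_i^{-1})^{\pm1}$. The sides of each band still match, $y_i$ becomes $t_i$, and the prescribed letters of $E$ are unchanged. So we have a solution in $G$, and $\rho$ maps it to the given one.
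\end{proof}

\begin{lemma}\label{Count}
Let $v\in (F*\langle x\rangle)\setminus F$, let $m_1,\ldots,m_n\in F$ be distinct, $n\geq 14$, and put $y=x(vm_1vm_2\cdots vm_n)^{-1}$. Let $y_i$ be obtained from $y$ by writing $x_i$ for $x$. Then, for some $\ell\geq2$, each $y_i$ has at least $(n-14)\ell/3$ unique $\ell$-windows.
\end{lemma}
\begin{proof}
Windows in different $y_i$ involve different letters, so we may count in the single word $y^{-1}$. Write $v=fwf'$, where $f,f'\in F$ and $w$ begins and ends with a mark. Let $s$ be the number of marks in $w$, and $\ell=2s+1$. The elements $d_j=f'm_jf$ are distinct, and
$$y^{-1}=f\cdot wd_1wd_2\cdots d_{n-1}w\cdot f'm_nx^{-1}.$$
At most one $d_j$ is trivial, and the reduced form of $w^2$ has the same first and last letters as $w$. So cancellation can affect only the two copies of $w$ next to a trivial $d_j$, and the last copy. The other copies form at most two subwords $wd_iw\cdots d_jw$. Call a window \emph{regular} if it lies in one of them. There are at least $(n-7)s$ regular windows, and at most $7s$ other windows.

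Let $g_1,\ldots,g_{2s}\in F$ be the words between consecutive marks of a regular window. There is exactly one $r\leq s$ with $g_r\neq g_{r+s}$. For this $r$ we have $(g_r,g_{r+s})=(d_j,d_{j+1})$ for some $j$, and the subword between these two is $w$. So the word spelled determines $r$ and $j$, hence the window. Its inverse is not spelled by a regular window, because $w\neq w^{-1}$. Each of the other windows therefore spoils the uniqueness of at most one regular window. This leaves $(n-14)s\geq(n-14)\ell/3$ unique ones.
\end{proof}

Recall that the global generic type is definable over $\emptyset$. So genericity of $\phi(y,\bar b)$ is a first order property of $\bar b$. In particular, each non generic definable set is an instance of a formula with no generic instances.

\begin{proposition}\label{Product}
Let $\phi(y,\bar w)$ be a formula with no generic instances. For all large enough $n$, all $\bar b$, and all distinct $m_1,\ldots,m_n$ in $\M$, the set
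$$\{\,y\cdot zm_1zm_2\cdots zm_n\ :\ y\in\phi(\M,\bar b),\ z\in\M\,\}$$
is not generic.
\end{proposition}
\begin{proof}
For some $k$, the formula $\theta(y_1,\ldots,y_k):=\exists\bar w\bigwedge_i\phi(y_i,\bar w)$ is false of $k$ independent generics. Otherwise, by compactness, a finite tuple would fork with each of $\aleph_1$ independent elements.

Suppose the proposition fails for infinitely many $n$. For each such $n$ the failure is a first order statement, so it occurs with $\bar b,m_1,\ldots,m_n$ in $F$. A generic set over $F$ contains the element $x$ of $F*\langle x\rangle$. Thus $x=y\cdot vm_1\cdots vm_n$, for some $y,v\in F*\langle x\rangle$ with $\phi(y,\bar b)$. We have $v\notin F$, as otherwise $y$ would be generic over $F$. The copies $y_i\in F*\langle x_i\rangle$ of $y$ all satisfy $\phi(y_i,\bar b)$, so $E\models\theta(y_1,\ldots,y_k)$.

Let $n$ run through these values. By Lemmas \ref{Windows} and \ref{Count}, the resulting sequence of retractions $E*\langle t_1,\ldots,t_k\rangle\to E$, $t_i\mapsto y_i$, lifts solutions. Lemma \ref{Criterion} gives $\theta(t_1,\ldots,t_k)$, contradicting the choice of $k$.
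\end{proof}

We can now imitate the telescoping sequence of \cite{Skl11}.

\begin{theorem}\label{Witness}
Let $B\subset\M$ be a small set containing an element $m\neq1$. Let $g,z_1,z_2,\ldots$ be independent generics over $B$, and suppose $\bar a$ forks with $g$ over $B$. Then $\langle m,g,z_1,z_2,\ldots\rangle$ contains independent generics $b_1,b_2,\ldots$ over $B$, such that $\bar a$ forks with each $b_i$ over $B$.
\end{theorem}
\begin{proof}
The element $g_0=g$ is not generic over $B\bar a$. Suppose that $g_{i-1}$ has been defined and is not generic over $B\bar a$. By Proposition \ref{Product} we can choose $n$ such that neither of
$$b_i=g_{i-1}\cdot z_im\,z_im^2\cdots z_im^n,\qquad g_i=b_i\cdot z_im^0$$
is generic over $B\bar a$.

Independent generics over $B$ remain so if one of them is multiplied by an element definable over $B$ and the others. Two such moves take $(g_{i-1},z_i)$ to $(b_i,z_i)$ and then to $(b_i,g_i)$. By induction, $b_1,\ldots,b_i,g_i,z_{i+1},\ldots$ are independent generics over $B$. As $b_i$ is generic over $B$ but not over $B\bar a$, it forks with $\bar a$ over $B$.
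\end{proof}

\begin{corollary}\label{NonOrth}
Every type which is non orthogonal to $p_0$ has infinite weight. In particular, $p_0$ is orthogonal to every regular type.
\end{corollary}
\begin{proof}
Such a type has a non forking extension $tp(\bar a/B)$ for which $\bar a$ forks over $B$ with some $g$ generic over $B$. Add to $B$ a non trivial element independent from $\bar ag$ over $B$, and apply Theorem \ref{Witness}. Regular types have weight one.
\end{proof}

\section{Surfaces and Rank}\label{Surf}
We now look for types of finite weight. Say that a definable set has \emph{rank $<\alpha$} (or $\leq\alpha$) if every complete type containing it has $U$-rank $<\alpha$ (or $\leq\alpha$). Such a set is superstable, and the types containing it have finite weight. By the Lascar inequalities, the sets of rank $<\omega^\beta$ are closed under finite unions, products, definable subsets and definable images. Our starting point is the following result of \cite{BS19}.

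\begin{theorem}[Byron-Sklinos]\label{Cent}
The structure induced on the centralizer $C(c)$ of a non trivial element of a non abelian free group is that of a pure group. In particular, $C(c)$ has rank $\leq1$.
\end{theorem}

A \emph{surface} $\Sigma$ will be compact and connected, with non empty boundary and $\chi(\Sigma)<0$. We give it a hyperbolic metric with geodesic boundary. Let $s_1,\ldots,s_p\in S=\pi_1(\Sigma)$ represent the boundary components. Conjugates of powers of the $s_j$ are \emph{peripheral}. A \emph{curve} is a simple closed geodesic in the interior, possibly one sided, or an element of $S$ representing it. Let $\xi(\Sigma)$ be the largest number of disjoint curves, which is $3g-3+p$ for orientable $\Sigma$ of genus $g$. Cutting along a curve gives one or two surfaces with smaller $\xi$. The \emph{exceptional} surfaces are the pair of pants, the projective plane with two holes, and the Klein bottle with one hole.

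\begin{fact}\label{SurfFact}
\begin{itemize}
\item[(i)] An embedding between fundamental groups of surfaces which sends peripheral elements to peripheral elements has image of finite index \cite[Section 3]{Per11}.
\item[(ii)] Let $S$ act on a tree, with trivial or cyclic edge stabilizers and no global fixed point. If each $s_j$ fixes a vertex, then a non trivial power of some curve fixes an edge \cite[Theorem III.2.6]{MS84}.
\item[(iii)] An automorphism of $S$ which permutes the conjugacy classes of the $\langle s_j\rangle$ is induced by a homeomorphism \cite[Section 5.7]{ZVC80}.
\end{itemize}
\end{fact}

A \emph{surface vertex} of a splitting is one whose group is the fundamental group of a surface, with one incident edge for each boundary component, carrying the group of that component. As the boundary groups form a malnormal family, in the Bass-Serre tree we have:
\begin{equation}\tag{$*$}
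\text{a non trivial element fixes at most one edge at a surface vertex.}
\end{equation}
Given elements $c_1,\ldots,c_p$ of infinite order in a group $A$, we can attach $\Sigma$ along them and get
$$A[\Sigma]=\langle A,S,t_1,\ldots,t_p\mid t_1=1,\ s_j=t_jc_jt_j^{-1}\rangle.$$
For $B\geq A$ we have $B[\Sigma]=B*_AA[\Sigma]$. We need two results of Sela. For the first see \cite{Sel09} and \cite[Theorem 2.1]{GLS}; hyperbolicity comes from \cite{BF92}.

\begin{theorem}[Sela]\label{Floor}
Let $B$ be a non abelian torsion free hyperbolic group and $\Sigma$ a non exceptional surface. Suppose that some retraction $B[\Sigma]\to B$ maps $S$ to a non abelian group. Then $B[\Sigma]$ is torsion free hyperbolic and $B\prec B[\Sigma]$.
\end{theorem}

The second collects properties of restricted limit groups, their abelian JSJ decompositions and their shortening quotients \cite{Sel01}.

\begin{theorem}[Sela]\label{Short}
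Let $F$ be a non abelian free group of finite rank. The finitely generated groups $L$ with $F\leq L\leq F^*$ are finitely presented, and there is no infinite chain of proper epimorphisms between them. Suppose that $L\neq F$ is such a group, freely indecomposable relative to $F$. Then there are a splitting of $L$, a group $Mod$ of automorphisms of $L$ fixing $F$ pointwise, and a finite set $Z\subset L\setminus\{1\}$, such that:
\begin{itemize}
\item[(i)] edge groups are abelian, vertices are divided into rigid, abelian and surface vertices, no edge joins two surface vertices, and $F$ fixes a rigid vertex.
\item[(ii)] each element of $Mod$ agrees with a conjugation on each edge group and on each rigid vertex group.
\item[(iii)] for each retraction $h:L\to F$ there is $\sigma\in Mod$ such that $h\sigma$ kills an element of $Z$.
\end{itemize}
\end{theorem}

\begin{definition}
A \emph{surface extension} is a free group $F$ of finite rank written as $F=A[\Sigma]$. We take $F\prec\M$. Its \emph{variety} is the set $V=Hom_A(F,\M)$ of homomorphisms fixing $A$ pointwise.
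\end{definition}

The group $A$ is finitely generated, as $F$ and the edge groups are. We identify a homomorphism with the image of a basis, so $V$ is defined by a finite system of equations over $A$.

\begin{remark}\label{Several}
Let a free group $F^+$ of finite rank be obtained from a subgroup $A^+$ by attaching several surfaces and annuli along non trivial elements. Then $Hom_{A^+}(F^+,\M)$ is a product, with one factor for each attached piece. An annulus contributes a coset of a centralizer. A surface contributes the variety of the surface extension that we get by attaching it last.
\end{remark}

Fix a surface extension $F=A[\Sigma]$. The next two lemmas use arguments familiar from \cite{Per11}.

\begin{lemma}\label{Image}
Let $B\geq A$, and let $\theta:F\to B[\Sigma]$ be a homomorphism fixing $A$. Suppose that either $B=A$, or $\theta$ is injective and $\theta(F)\not\leq B$. Then $\theta$ maps $S$ isomorphically onto a conjugate of $S$.
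\end{lemma}
\begin{proof}
Take aspherical complexes $K_A\subseteq K_B$ for $A\leq B$, equal if $A=B$. Gluing $\Sigma$ to them gives aspherical complexes $K$ and $K'$. Let $\Sigma'\subset K'$ be $\Sigma$ minus an open collar of its boundary. Realize $\theta$ by a map $f:K\to K'$ which is the identity on $K_A$ and is transverse to $\partial\Sigma'$, with as few circles in $f^{-1}(\partial\Sigma')$ as possible. Since $\partial\Sigma'$ is $\pi_1$-injective, none of the circles bounds a disc. So they cut $\Sigma$ into pieces $P$ with $\chi(\Sigma)\leq\chi(P)\leq0$. We first find a piece $P$, mapped into $\Sigma'$, such that $f_*\pi_1(P)$ has finite index in $\pi_1(\Sigma')$.

Suppose $B=A$, and use homology with coefficients in $\Z/2$. As $F$ is free, $H_2(K)=0$. So $H_2(K,K_A)=\Z/2$ embeds in $H_1(K_A)$, and $f$ acts on it as the identity. Hence some piece $P$ maps to $\Sigma'$ with odd degree. The cover of $\Sigma'$ corresponding to $f_*\pi_1(P)$ must then be compact, as required.

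In the other case some piece $P$ maps into $\Sigma'$, because $\theta(F)\not\leq B$, and this map is $\pi_1$-injective. If $P$ were an annulus or a M\"obius band, then by malnormality of the boundary groups we could homotope it into $\partial\Sigma'$, keeping $\partial P$ fixed, and reduce the number of circles. So $\chi(P)<0$, and Fact \ref{SurfFact}(i) applies.

Let $d$ be the index. Comparing ranks, $1-\chi(\Sigma)\geq1-\chi(P)\geq1-d\chi(\Sigma)$. Thus $d=1$, $\chi(P)=\chi(\Sigma)$, and $\pi_1(P)\to\pi_1(\Sigma')$ is an isomorphism. The boundary groups of $P$ are maximal cyclic and pairwise non conjugate, so they go to distinct components of $\partial\Sigma'$. Hence $P$ has at most $p$ boundary components. The components of the complement of $P$ are annuli or M\"obius bands, so each of the $p$ components of $\partial\Sigma$ is joined to $P$ by its own annulus. This accounts for all of $\partial P$. Therefore $P$ is $\Sigma$ minus a collar, and the lemma follows.
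\end{proof}

\begin{lemma}\label{Recognize}
Let $L\geq A$ act on a tree with a surface vertex $w$, so that each edge has exactly one endpoint in $Lw$, and $A$ fixes a vertex $u\notin Lw$. Let $\theta:F\to L$ be a homomorphism which fixes $A$ and maps $S$ isomorphically onto the stabilizer $L_w$. Then the $\langle\theta(s_j)\rangle$ represent the boundary groups of $L_w$, and $\theta$ extends to an isomorphism $L_u[\Sigma]\to L$ fixing $L_u$.
\end{lemma}
\begin{proof}
The element $\theta(s_j)$ fixes $w$ and $\theta(t_j)u$. By $(*)$ these vertices are joined by an edge $\epsilon_j$. The $\langle s_j\rangle$ are maximal cyclic and pairwise non conjugate in $S$. So $\epsilon_j$ has stabilizer $\langle\theta(s_j)\rangle$, and the $\epsilon_j$ lie in distinct orbits. Moreover $\sum s_j=0$ in $H_1(S;\Z/2)$, while a proper subfamily of the boundary classes of a surface is linearly independent. So the $\epsilon_j$ represent all orbits of edges. Bass-Serre theory now gives the required presentation of $L$.
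\end{proof}

For $k<\omega$, let $G=G_k$ be the amalgam over $A$ of copies $\iota_0(F),\ldots,\iota_k(F)$ of $F$. We identify $F$ with $\iota_0(F)$, and let $\rho:G\to F$ be the retraction with $\rho\iota_i=id$ for all $i$. The group $G$ splits with one vertex carrying $A$ and $k+1$ surface vertices. In the corresponding tree $T$, a surface vertex and its edges have \emph{colour} $i$ if the vertex is in the orbit of the one fixed by $\iota_i(S)$.

\begin{corollary}\label{Endo}
\begin{itemize}
\item[(i)] Every endomorphism of $F$ fixing $A$ is an automorphism. After a conjugation, it preserves $S$ and permutes the conjugacy classes in $S$ of the $\langle s_j\rangle$.
\item[(ii)] $F$ is freely indecomposable relative to $A$, and each $a\in V$ is an elementary embedding.
\item[(iii)] Every homomorphism $\theta:F\to G$ fixing $A$ equals $\iota_j\rho\theta$ for some $j$.
\end{itemize}
\end{corollary}
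\begin{proof}
Part (i) is the case $B=A$, $L=F$ of the two lemmas. It excludes a retraction onto a proper free factor containing $A$. It also shows that all points of $V(F)$ have the same type over $A$, hence so do all points of $V$. This gives (ii).

In (iii), $\theta$ is injective because $\rho\theta$ is. Take the least $j$ with $\theta(F)\leq G_j$. We may assume $j>0$. As $G_j=G_{j-1}[\Sigma]$, Lemma \ref{Image} shows that $\theta(S)$ fixes a vertex $w\in T$ of colour $j$. Let $u$ be the vertex with stabilizer $A$. By $(*)$, $w$ is adjacent to $u$ and to each $\theta(t_l)u$. So $A$, $\theta(S)$ and the $\theta(t_l)$ preserve the component of $u$ in the union of the edges of colour $j$. The stabilizer of this component is $\iota_j(F)$.
\end{proof}

We come to the main step. The notions ``near'' and ``far'' in the proof imitate finite and infinite distance in the curve complex, which was brought to bear on forking in \cite{PS16a,NPS20}. Claim III is an analogue of Sela's theorem that all test sequences of a hyperbolic tower have the same limit type (see the introduction of \cite{BS19}). Here, however, we must handle all far tuples, and not only those coming from test sequences.

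\begin{theorem}\label{Rank}
Let $V$ be the variety of a surface extension $F=A[\Sigma]$, and $\xi=\xi(\Sigma)$. Then $V$ has rank $<\omega$ if $\xi=0$, and rank $\leq\omega^\xi$ otherwise.
\end{theorem}
\begin{proof}
We use induction on $\xi$. If $\xi=0$, then $\Sigma$ is a pair of pants, whose mapping class group is finite. By Corollary \ref{Endo}(i) and Fact \ref{SurfFact}(iii), each $\alpha\in V(F)$ agrees on $S$ with $s\mapsto g\alpha_0(s)g^{-1}$, for some $g\in F$ and some $\alpha_0$ in a fixed finite subset of $V(F)$. The relations of $A[\Sigma]$ give $g\in C(c_1)$ and $\alpha(t_j)\in g\alpha_0(t_j)C(c_j)$. So $V$ is covered by finitely many definable images of $\prod_jC(c_j)$, and Theorem \ref{Cent} applies. From now on $\xi\geq1$.

\medskip\noindent
\textit{Claim I.} Let $a,b\in V$. If $b(\gamma)$ is conjugate to an element of $a(F)$ for some curve $\gamma$, then $U(b/Fa)<\omega^\xi$.\\
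\textit{Proof.} Let $V_\gamma$ be the set of $b'\in V$ with $b'(\gamma)$ conjugate to $\gamma$. Put $F^+=F*\langle z\rangle$ and $A^+=\langle A,z\gamma z^{-1}\rangle$. Topologically, we have joined $K_A$ to $\gamma$ by an arc. So $F^+$ is obtained from $A^+$ by attaching the components of $\Sigma$ cut along $\gamma$. By Remark \ref{Several} and induction, $Hom_{A^+}(F^+,\M)$ has rank $<\omega^\xi$. Restriction to $F$ maps it onto $V_\gamma$, so $V_\gamma$ has rank $<\omega^\xi$.

By Corollary \ref{Endo}(ii), $b$ extends to an automorphism of $\M$. This carries $V_\gamma$ to the set of $b'\in V$ with $b'(\gamma)$ conjugate to $b(\gamma)$. That set contains $b$ and is definable over $Fa$, which proves the claim.

\medskip
If $\Sigma$ is one of the two remaining exceptional surfaces, then some curve $\gamma$ has a finite orbit under the mapping class group. Indeed, the projective plane with two holes has only two curves, and the Klein bottle with one hole has only one two sided curve. So, by Corollary \ref{Endo}(i) and Fact \ref{SurfFact}(iii), $b(\gamma)$ is conjugate to one of finitely many elements of $F$ for all $b\in V(F)$, hence for all $b\in V$. Claim I, with $a$ the inclusion, finishes this case.

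So assume that $\Sigma$ is not exceptional. Then $F\prec G=G_k$ for every $k$, by Theorem \ref{Floor}. Call $a,b\in V$ \emph{near} if both $U(a/Fb)$ and $U(b/Fa)$ are $<\omega^\xi$, and \emph{far} otherwise. By the Lascar inequalities, nearness is an equivalence relation. We take $F\prec F^*\prec\M$, and $a_0$ always denotes the inclusion of $F$.

\medskip\noindent
\textit{Claim II.} Let $0\in I\subseteq\{0,\ldots,k\}$, and let $(a_i)_{i\in I}$ be pairwise far points of $V(F^*)$. Let $L\leq F^*$ be finitely generated and contain each $a_i(F)$. Then there is a homomorphism $\lambda:L\to G^*$ with $\rho\lambda=id_L$ and $\lambda a_i=\iota_ia_i$ for all $i\in I$.\\
\textit{Proof.} We use induction on $|I|$. For $I=\{0\}$ take $\lambda=\iota_0$. Let $|I|>1$, so that $L\neq F$. By the chain condition in Theorem \ref{Short}, we may assume the claim for this $I$, and any choice of the $a_i$, whenever the group is isomorphic to a proper quotient of $L$.

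Suppose $L=L_1*L_2$ with $F\leq L_1$ and $L_2\neq1$. By Corollary \ref{Endo}(ii) and the Kurosh theorem, each $a_i(F)$ lies in $L_1$. Define $\lambda$ by induction on $L_1$, and as $\iota_0$ on $L_2$.

Otherwise, take the splitting given by Theorem \ref{Short}. As $L$ is finitely presented, its inclusion in $F^*$ has the form $[h_n]$, for retractions $h_n:L\to F$. There are two cases.

\smallskip
\emph{Case 1: some $a_i(S)$ fixes a surface vertex $w$.} Collapse the edges which do not meet $Lw$, and let $u$ be the image of the vertex fixed by $F$. Note that $i\neq0$, as $a_0(S)$ fixes $u$ and is not abelian. Each $a_i(s_j)$ fixes $w$ and $a_i(t_j)u$, so it is peripheral in $L_w$. By Fact \ref{SurfFact}(i), $a_i(S)$ has finite index in $L_w$.

In fact $a_i(S)=L_w$. The map $a_i(h_0a_i)^{-1}h_0$ is a retraction of $L$ onto $a_i(F)$. It fixes a power of each element of $L_w$, so it fixes $L_w$ by uniqueness of roots. Thus $a_i^{-1}(L_w)$ is a subgroup of $F$ containing $S$ with finite index. It fixes a vertex in the tree of $A[\Sigma]$, and $S$ fixes only one, so it equals $S$.

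By Lemma \ref{Recognize}, $L=L_u*_Aa_i(F)\cong L_u[\Sigma]$. For $j\neq i$, the group $a_j(S)$ is not conjugate to $a_i(S)$, since otherwise $a_j$ and $a_i$ would be near by Claim I. So $a_j(F)\leq L_u$ by Lemma \ref{Image}. The group $L_u$ is finitely generated. Define $\lambda$ on $L_u$ by induction, using $I\setminus\{i\}$, and as $\iota_i$ on $a_i(F)$. The two maps agree on $A$.

\smallskip
\emph{Case 2: no $a_i(S)$ fixes a surface vertex.} For each $i$ there is a curve $\gamma_i$ such that $Mod$ preserves the conjugacy class of $a_i(\gamma_i)$. Indeed, if $a_i(S)$ fixes a vertex, then this vertex is rigid and any curve will do. If not, we use Fact \ref{SurfFact}(ii) and uniqueness of roots.

Choose $\sigma_n\in Mod$ such that $h_n\sigma_n$ kills an element of $Z$. Then $\eta=[h_n\sigma_n]:L\to F^*$ fixes $F$ and is not injective. The elements $\eta a_i(\gamma_i)$ and $a_i(\gamma_i)$ are conjugate in $F^*$. By Claim I, $\eta a_i$ is near $a_i$, so the $\eta a_i$ are pairwise far. Apply the claim to them and to the proper quotient $\eta(L)$. We get a map $\eta(L)\to G^*$, which by finite presentability has the form $[\lambda'_n]$ for homomorphisms $\lambda'_n:\eta(L)\to G$. For almost all $n$,
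$$\rho\lambda'_n\eta=h_n\sigma_n\qquad\text{and}\qquad\lambda'_n\eta a_i=\iota_ih_n\sigma_na_i\quad(i\in I).$$
For such $n$ put $\lambda_n=\lambda'_n\eta\sigma_n^{-1}$. Then $\rho\lambda_n=h_n$ and $\lambda_n$ fixes $F$. Given $i$, Corollary \ref{Endo}(iii) says that $\lambda_na_i=\iota_jh_na_i$ for some $j$. As $\sigma_n^{-1}$ preserves the conjugacy class of $a_i(\gamma_i)$, the elements
$$\iota_j\big(h_na_i(\gamma_i)\big)\qquad\text{and}\qquad\iota_i\big(h_n\sigma_na_i(\gamma_i)\big)$$
are conjugate in $G$. By Corollary \ref{Endo}(i), they are conjugate to non peripheral elements of $\iota_j(S)$ and $\iota_i(S)$. So each fixes exactly one vertex of $T$, of colour $j$ and $i$ respectively. Hence $j=i$, and $\lambda=[\lambda_n]$ proves the claim.

\medskip\noindent
\textit{Claim III.} If $a_0,a_1,\ldots,a_k\in V$ are pairwise far, then
$$tp(a_1,\ldots,a_k/F)=tp^G(\iota_1,\ldots,\iota_k/F).$$
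\textit{Proof.} As $F^*$ is $\aleph_1$-saturated, we may assume $a_i\in V(F^*)$. By Corollary \ref{Endo}(i), $a_i=[\alpha_{i,n}]$ for automorphisms $\alpha_{i,n}$ of $F$ fixing $A$, with $\alpha_{0,n}=id$. Define $\beta_n\in Aut(G)$ by $\beta_n\iota_i=\iota_i\alpha_{i,n}$, and put $\rho_n=\rho\beta_n$. Then $[\rho_n]\iota_i=a_i$. By Lemma \ref{Criterion} it is enough to show that $(\rho_n)$ lifts solutions.

If not, there are a system $W(\bar g,\bar x)=1$ and, for almost all $n$, a solution $\bar v_n$ of $W(\rho_n(\bar g),\bar x)=1$ which does not lift. Apply Claim II to the group generated by $[\bar v_n]$ and the $a_i(F)$, and write $\lambda([\bar v_n])=[\bar w_n]$. We have $\lambda\circ[\rho_n]=[\beta_n]$, as both maps send $\iota_i(f)$ to $\iota_ia_i(f)$. So for almost all $n$, $W(\beta_n(\bar g),\bar w_n)=1$ and $\rho(\bar w_n)=\bar v_n$. But then $\beta_n^{-1}(\bar w_n)$ is a lift of $\bar v_n$. This contradiction proves the claim.

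\medskip
Finally, suppose that a type $q$ over $F$ contains $V$ and has $U(q)>\omega^\xi$. It has a forking extension $r$, over a model $M$, with $U(r)\geq\omega^\xi$. Let $(a_i)_{0<i<\omega_1}$ be a Morley sequence of $r$. For $i>0$ and $j\neq i$ we have $U(a_i/Fa_j)\geq U(a_i/Ma_j)\geq\omega^\xi$. So the $a_i$, together with $a_0$, are pairwise far. The same is true of a Morley sequence of $q$. By Claim III the two sequences have the same type over $F$. Hence the $a_i$ are independent over $F$. But, as $r$ forks over $F$, some finite tuple from $M$ forks over $F$ with each of these $\aleph_1$ tuples, which is impossible.
\end{proof}

Taking $F=S=F_{2g}$, with $A$ generated by $[e_1,e_2]\cdots[e_{2g-1},e_{2g}]$, gives the bound $\omega^{3g-2}$ stated in the introduction.

\section{Weight in $F_\omega$}\label{Weight}
To pass from one surface to a general set of parameters we use the JSJ decomposition. The next fact is in \cite[Section 4 and Theorem 5.3]{PS16a}. Part (i) is also in \cite{OH11}, and part (ii) goes back to Rips and Sela.

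\begin{fact}\label{JSJ}
Let $F$ be a non abelian free group of finite rank, and $A$ a finite subset contained in no proper free factor. Let $Aut_A(F)$ be the group of automorphisms fixing $A$ pointwise.
\begin{itemize}
\item[(i)] The orbit of any finite tuple under $Aut_A(F)$ is definable over $A$.
\item[(ii)] $F$ has a splitting over infinite cyclic groups with a distinguished set of surface vertices, no two of them joined by an edge, such that the remaining vertex groups $R_0,\ldots,R_m$ have the following properties. The set $A$ lies in $R_0$, and the elements of a finite index subgroup of $Aut_A(F)$ agree with a conjugation on each $R_i$.
\end{itemize}
\end{fact}

\begin{proposition}\label{Orbit}
In the setting of Fact \ref{JSJ}, the formula defining the orbit of a basis $\bar e$ of $F$ has rank $<\omega^d$, for some $d<\omega$.
\end{proposition}
\begin{proof}
Let $Y$ be the set of homomorphisms $F\to\M$ which fix $A$ and agree with a conjugation on each $R_i$. It is definable over $F$. Put
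$$F^+=F*\langle z_1,\ldots,z_m\rangle,\qquad A^+=\langle R_0,z_1R_1z_1^{-1},\ldots,z_mR_mz_m^{-1}\rangle.$$
In a graph of spaces for the splitting, this amounts to joining the space of $R_0$ to that of each other $R_i$ by an arc. So $F^+$ is obtained from $A^+$ by attaching surfaces and annuli. By Remark \ref{Several} and Theorems \ref{Cent} and \ref{Rank}, $Hom_{A^+}(F^+,\M)$ has rank $<\omega^d$ for some $0<d<\omega$.

Let $b\in Y$. After conjugating by an element of the centralizer $C(A)$, we may assume that $b$ fixes $R_0$. If $b$ is conjugation by $g_i$ on $R_i$, then $z_i\mapsto z_ig_i^{-1}$ extends it to an element of $Hom_{A^+}(F^+,\M)$. As $C(A)$ has rank $\leq1$, the set $Y$ has rank $<\omega^d$.

Let $\beta_1,\ldots,\beta_r$ be right coset representatives for the subgroup in Fact \ref{JSJ}(ii). The orbit of $\bar e$ is contained in the union of the sets $\{b(\beta_l(\bar e)):b\in Y\}$, which are definable images of $Y$. This inclusion is a first order statement over $F$, so it also holds in $\M$.
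\end{proof}

For finite $A\subset F_\omega$, let $F_A$ be the smallest free factor of $F_\omega$ containing $A$. It has finite rank.

\begin{theorem}\label{Main}
Let $A$ be a finite subset of $F_\omega$, and $\bar a$ a finite tuple from $F_\omega$.
\begin{itemize}
\item[(i)] If $\bar a$ lies in $F_A$, then $tp(\bar a/A)$ contains a formula of rank $<\omega^d$, for some $d<\omega$. In particular it has finite weight.
\item[(ii)] Otherwise, $F_\omega$ contains independent generics $b_1,b_2,\ldots$ over $A$, such that $\bar a$ forks with each $b_i$ over $A$. In particular $tp(\bar a/A)$ has infinite weight.
\end{itemize}
\end{theorem}
\begin{proof}
(i) If $F_A$ is trivial or cyclic, then $\bar a\in dcl(A)$ by uniqueness of roots. Otherwise $F_A\prec F_\omega$, and $\bar a$ is a tuple of words in a basis of $F_A$. So Proposition \ref{Orbit} applies.

(ii) Write $F_{A\bar a}=F_A*H$, where $H\neq1$, and $F_\omega=F_{A\bar a}*\langle z_1,z_2,\ldots\rangle$. Let $g$ be a primitive element of $H$. We use the words of \cite{Skl11}, that is $b_i=gz_1^3\cdots z_{i-1}^3z_i^2$. Since $b_1,\ldots,b_i,z_i$ is a basis of $\langle g,z_1,\ldots,z_i\rangle$, the $b_i$ are independent generics over $A$.

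Suppose that $b_i$ is independent from $\bar a$ over $A$. Then it is generic over $A\bar a$, and so is $z_1$. By homogeneity, an automorphism of $F_{A\bar a}*\langle z_1,\ldots,z_i\rangle$ fixes $A\bar a$ and sends $z_1$ to $b_i$. It preserves $F_{A\bar a}$, so it induces an automorphism of the quotient $\langle z_1,\ldots,z_i\rangle$. This makes $z_1^3\cdots z_{i-1}^3z_i^2$ primitive, contradicting Fact \ref{Basic}(iv).
\end{proof}

By (ii), a formula $\phi$ over $F_n$ with $\phi(F_n)\neq\phi(F_\omega)$ belongs to a type of infinite weight, which strengthens the theorem of \cite{PS16b}. For complete types we also get the converse.

\begin{corollary}
Let $A\subset F_n$ be finite, $n\geq2$, and let $q$ be a complete type over $A$ realized in $F_\omega$. The following are equivalent:
\begin{itemize}
\item[(i)] $q$ has finite weight.
\item[(ii)] $q$ contains a superstable formula.
\item[(iii)] $q(F_n)=q(F_\omega)$.
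\end{itemize}
\end{corollary}
\begin{proof}
Let $\bar a$ realize $q$ in $F_\omega$. If $\bar a$ lies in $F_A$, then (i) and (ii) hold by Theorem \ref{Main}(i). By Theorem \ref{Main}(ii), all realizations of $q$ in $F_\omega$ then lie in $F_A\leq F_n$, so (iii) holds. If $\bar a$ does not lie in $F_A$, then (i) fails, hence so does (ii). With $H$ as above, take an automorphism of $F_\omega$ which fixes $F_A$ and sends a basis of $H$ to letters $e_j$ with $j>n$. It moves $\bar a$ out of $F_n$, so (iii) fails as well.
\end{proof}

We close by noting that $A$ cannot be infinite in Theorem \ref{Main}(i). By \cite{Skl11}, $A=\{e_ie_{i+1}^2:i\geq1\}$ is a maximal independent set of generics in $F_\omega$, so it lies in no proper free factor. Yet $e_1\notin F_{A_0}$ for each finite $A_0\subset A$, so no formula in $tp(e_1/A)$ is superstable.

\end{document}
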